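\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\C{\mathbb C}
\def\RR{\mathcal R}
\def\GG{\mathcal G}
\def\ran{\operatorname{ran}}
\def\diag{\operatorname{diag}}

\begin{document}
\title[The poset of idempotents of a von Neumann algebra]
{Automorphisms and local automorphisms of the poset of idempotents of a von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every order isomorphism between the posets of idempotents of two von Neumann algebras without direct summands of type I$_1$ or I$_2$ is the restriction of a Jordan ring isomorphism. We then show that if a von Neumann algebra has separable predual and no finite type I summand, then every 2-local automorphism of its poset of idempotents is an automorphism. No continuity is assumed. This covers all infinite dimensional factors on a separable Hilbert space. As a by-product, every linear local automorphism of such an algebra is an automorphism.
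\end{abstract}
\maketitle

In the algebraic approach to quantum theory the yes-no questions about a system are the projections of a von Neumann algebra. For systems with infinitely many degrees of freedom this algebra is usually of type II or III. By Dye's theorem \cite{Dye}, the order and the orthogonality of the projections together determine the Jordan structure of the algebra when there is no summand of type I$_2$. If only the order is kept, the isomorphisms come from a larger ring of possibly unbounded operators, as Mori \cite{Mori} showed by extending the work of von Neumann. The idempotents, or skew projections, form another poset, whose definition makes no use of the involution. Ovchinnikov \cite{Ovc} determined its automorphisms for the algebra $B(H)$ of all bounded operators on an infinite dimensional Hilbert space. See \cite{Che, Sem2} for operators on more general spaces and \cite{GS} for the geometry of idempotents in factors.

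Once the automorphisms of a structure are known, one can ask, following Larson \cite{Lar}, whether they can be recognized locally. A transformation is a \emph{local automorphism} if it agrees with some automorphism at any given point, and a \emph{2-local automorphism} if it agrees with some automorphism at any two given points. For separable infinite dimensional $H$, Bre\v sar and \v Semrl \cite{BrSe} proved that the linear local automorphisms of $B(H)$ are automorphisms, and \v Semrl \cite{Sem} proved the same for 2-local automorphisms without assuming linearity. For later work on maps defined on a whole $AW^*$- or $C^*$-algebra we refer to \cite{AKK, TX}. Moln\'ar \cite{Mol} took up the question for posets, where no linear structure is at hand. His main theorem states that the continuous 2-local automorphisms of the poset of idempotents of $B(H)$ are automorphisms.

In $B(H)$ one can work with idempotents of rank one, which do not exist in types II and III. The purpose of this paper is to prove the theorems of Ovchinnikov and Moln\'ar for von Neumann algebras of all types, and to do so without continuity.

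We use the following notation. For a ring $\RR$, the set $SP(\RR)$ of its idempotents is ordered by putting $e\leq f$ when $ef=fe=e$. Idempotents with $ef=fe=0$ are called orthogonal, and $e^\perp=1-e$. Homomorphisms are understood in the sense of rings, so they are additive but not necessarily linear. A \emph{Jordan homomorphism} is an additive map $J$ with $J(a^2)=J(a)^2$ and $J(aba)=J(a)J(b)J(a)$. We call it \emph{split} if $J=J^++J^-$, where $J^+$ is a homomorphism, $J^-$ is an antihomomorphism, and their ranges annihilate each other. By \cite[Theorem 7]{JR}, every Jordan homomorphism of the ring of $n\times n$ matrices over a unital ring, $n\geq 2$, is split.

The letters $M,N$ denote von Neumann algebras. If a split Jordan homomorphism $J:M\to N$ is bijective, then $J^+(1)$ is central and $M$ is the direct sum of the ideals $\ker J^-$ and $\ker J^+$. So $J$ is the direct sum of a ring isomorphism and a ring antiisomorphism.

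\vskip .3cm
Our main results are the following two theorems.

\begin{theorem}\label{T:iso}
Let $M,N$ be von Neumann algebras without direct summands of type {\rm I}$_1$ or {\rm I}$_2$. A map $\Phi:SP(M)\to SP(N)$ is an order isomorphism if and only if it is the restriction of a bijection $M\to N$ which is the direct sum of a ring isomorphism and a ring antiisomorphism.
\end{theorem}

\begin{theorem}\label{T:loc}
Let $M$ be a von Neumann algebra with separable predual and without finite type {\rm I} direct summand. Every 2-local automorphism of the poset $SP(M)$ is an automorphism.
\end{theorem}

Off a finite dimensional summand, a ring isomorphism of von Neumann algebras is a real-linear *-isomorphism followed by a similarity (\cite{Kap, Oka}, see \cite[Lemma 2.1]{Mori}). Hence Theorem \ref{T:iso} shows that $SP(M)$ and $SP(N)$ are isomorphic exactly when $M$ and $N$ are Jordan *-isomorphic. It fails for $M_2(\C)$, whose nontrivial idempotents are pairwise incomparable.

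Theorem \ref{T:loc} settles the problem for all factors with separable predual, because its conclusion is false for $M_n(\C)$, $n\geq 2$. Indeed, a nonsurjective endomorphism of the field $\C$ agrees with an automorphism on each finite set, and we can apply it entrywise. Separability cannot be omitted either. On the tracial tensor product of uncountably many copies of $M_2(\C)$, a nonsurjective injection of the index set induces a nonsurjective 2-local automorphism, since each element involves only countably many indices.

At one point of the proof of Theorem \ref{T:loc} we use that \emph{every von Neumann algebra with separable predual is generated by one element}. For properly infinite algebras this is Wogen's theorem \cite{Wog}. For type II$_1$ it is the recent solution of the generator problem for II$_1$ factors in the preprint \cite[Theorem 1.2]{OAI}, combined with Willig's reduction to factors \cite{Wil}. Theorem \ref{T:iso} does not depend on these results.

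We shall use comparison theory freely \cite{Tak}. The centre of $M$ is $Z(M)$ and the central support of $x$ is $c(x)$. Recall that $xMy=\{0\}$ if and only if $c(x)c(y)=0$, and that in the absence of a finite type I summand the unit is a sum of $n$ equivalent projections for every $n$. Similarity always means conjugation by an invertible element of $M$. If $p_1,\dots,p_n$ are projections with sum $1$, we also have the following two facts.
\begin{itemize}
\item[(A)] Every idempotent is similar to a projection commuting with all the $p_i$.
\item[(B)] Every invertible element has the form $(1+x_1)\cdots(1+x_m)d$, where each $x_l$ lies in some $p_iMp_j$ with $i\neq j$, and $d$ commutes with all the $p_i$.
\end{itemize}
For (A), an idempotent is similar to its range projection $q$. Given a projection $p$, put $q'=(p-p\wedge q^\perp)+p^\perp\wedge q$, with infima taken among projections. Kaplansky's formula gives $q'\sim q$ and $1-q'\sim 1-q$. Thus $q$ is unitarily equivalent to $q'$, which commutes with $p$. Apply this to $p_1$ and continue in $p_1^\perp Mp_1^\perp$. For (B), the indicated products form a subgroup, which is open by Gaussian elimination, and the invertible group of $M$ is connected.

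Our first tool is a purely algebraic counterpart of Dye's theorem. A map $\phi:SP(M)\to SP(\RR)$ is \emph{orthoadditive} if it sends orthogonal $e,f$ to orthogonal idempotents with $\phi(e+f)=\phi(e)+\phi(f)$. (For scalar measures on skew projections see \cite{Mat}.)

\begin{proposition}\label{P:ext}
Suppose that $M$ has no direct summand of type {\rm I}$_1$ or {\rm I}$_2$, and let $\RR$ be any ring. Every orthoadditive map $\phi:SP(M)\to SP(\RR)$ extends to a split Jordan homomorphism $M\to\RR$.
\end{proposition}

The proof is in the spirit of von Neumann's coordinatization. An idempotent $p$ is \emph{full} if $1$ is a finite sum of elements $apb$. A \emph{frame} is a triple $F=(p_1,p_2,p_3)$ of pairwise orthogonal full idempotents with sum $1$. We write $M_{ij}=p_iMp_j$ and call the elements of $M_{ij}$, $i\neq j$, off-diagonal. By fullness, for any $i,j,k$, every element of $M_{ik}$ is a finite sum of products $xy$ with $x\in M_{ij}$, $y\in M_{jk}$.

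For distinct $i,j,k$ and $x\in M_{ij}$, $y\in M_{jk}$, $z\in M_{ki}$ we have
\begin{equation}\label{E:gen}
xy=xy+yx,\qquad xyz=xyz+zyx.
\end{equation}
Consequently, a Jordan homomorphism is determined by its values on any five of the six off-diagonal spaces.

\begin{lemma}\label{L:frame}
Let $\phi:SP(M)\to SP(\RR)$ be orthoadditive and let $F$ be a frame. Put $P_i=\phi(p_i)$ and $\RR_{ij}=P_i\RR P_j$. There is a split Jordan homomorphism $J_F:M\to\RR$ such that $J_F(M_{ii})\subset \RR_{ii}$ and
\begin{equation}\label{E:star}
\phi(p_i+u)=P_i+J_F(u),\qquad \phi(p_i-u')=P_i-J_F(u')
\end{equation}
for all $i$ and all $u\in p_iMp_i^\perp$, $u'\in p_i^\perp Mp_i$.
\end{lemma}

\begin{proof}
For off-diagonal $x\in M_{ij}$ the idempotents $p_i+x$ and $p_j-x$ are orthogonal with sum $p_i+p_j$. Hence we can define
\[
D(x)=\phi(p_i+x)-P_i=P_j-\phi(p_j-x)\in (P_i+P_j)\RR(P_i+P_j).
\]
The next computation is valid for every permutation of the indices. Let $x\in M_{12}$, $y\in M_{23}$, $z,w\in M_{13}$, and denote their images under $D$ by $X,Y,Z,W$. The orthogonal decompositions
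\begin{align*}
(p_1+x+z)+(p_2-x)&=(p_1+z)+p_2,\\
(p_3-y-w)+(p_2+y)&=(p_3-w)+p_2
\end{align*}
give
\begin{equation}\label{E:row}
\phi(p_1+x+z)=P_1+X+Z,\qquad \phi(p_3-y-w)=P_3-Y-W.
\end{equation}
If $z-w=xy$, then $p_1+x+z$ and $p_3-y-w$ are orthogonal, and so are their images. Taking $z=w$ and either $y=0$ or $x=0$, we find that for all $x,y,z$
\begin{equation}\label{E:zero}
XZ=ZX=0,\qquad YZ=ZY=0.
\end{equation}
Therefore, whenever $z-w=xy$, the orthogonality says that
\begin{equation}\label{E:prod}
(P_1+Z)(P_3-W)=XY,\qquad (P_3-W)(P_1+Z)=YX.
\end{equation}
The left hand sides lie in $(P_1+P_3)\RR(P_1+P_3)$, so $XY\in\RR_{13}$ and $YX\in\RR_{31}$. Applying the second equality also to $(-x,y,w,z)$, we obtain
\[
Z-W=(P_1+Z)(P_3-W)-(P_3-Z)(P_1+W)=XY-YD(-x).
\]
Thus $D(w+xy)-D(w)$ does not depend on $w$, and hence equals $D(xy)$. It follows that $D$ is additive on $M_{13}$, and likewise on every off-diagonal space. We conclude that $D(xy)=XY+YX$.

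This shows that $D=D^++D^-$ with additive maps $D^+:M_{ij}\to\RR_{ij}$ and $D^-:M_{ij}\to\RR_{ji}$, and that
\begin{equation}\label{E:mult}
D^+(xy)=D^+(x)D^+(y),\qquad D^-(xy)=D^-(y)D^-(x)
\end{equation}
for $x\in M_{ij}$, $y\in M_{jk}$ with distinct $i,j,k$. Moreover,
\begin{equation}\label{E:ann}
D^+(a)D^-(b)=D^-(b)D^+(a)=0
\end{equation}
for all off-diagonal $a,b$. If $a,b$ lie in different spaces $M_{ij}$, this is either trivial or contained in \eqref{E:zero}. If they lie in the same space, write $a$ as a sum of products through the third index and use \eqref{E:mult}.

We next observe that
\begin{equation}\label{E:triple}
D^+(x)D^+(y)D^+(z)=D^+(xyz)
\end{equation}
for off-diagonal $x\in M_{ij}$, $y\in M_{jk}$, $z\in M_{kl}$ with $i\neq l$. If $i\neq k$ or $j\neq l$, apply \eqref{E:mult} twice. Otherwise, first write $z$ as a sum of products through the third index and then apply \eqref{E:mult} repeatedly.

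For each $i$ fix $j\neq i$, write $p_i=\sum_r u_rv_r$ with $u_r\in M_{ij}$, $v_r\in M_{ji}$, and put
\[
J^+(a)=\sum_r D^+(au_r)D^+(v_r)\qquad (a\in M_{ii}).
\]
Together with $D^+$ this defines an additive map $J^+$ on $M$. For off-diagonal $x\in M_{il}$, $y\in M_{li}$, formula \eqref{E:triple} gives
\[
J^+(xy)=\sum_r D^+(x)D^+(y)D^+(u_r)D^+(v_r)=D^+(x)D^+(y).
\]
With \eqref{E:mult} and \eqref{E:triple} we get $J^+(xb)=J^+(x)J^+(b)$ for every off-diagonal $x$ and every $b\in M$. The off-diagonal elements generate the ring $M$, so $J^+$ is a homomorphism. In the same way $D^-$ extends to an antihomomorphism $J^-$. Their ranges annihilate each other by \eqref{E:ann}, and $J_F=J^++J^-$ satisfies \eqref{E:star} by \eqref{E:row}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ext}]
We first compare an arbitrary frame $F=(p_1,p_2,p_3)$ with its conjugate $F'=(p_1+x,p_2-x,p_3)$ by $1-x$, where $x\in M_{12}$. Both frames contain $p_3$, so \eqref{E:star} shows that $J_{F'}=J_F$ on $p_3Mp_3^\perp$ and on $p_3^\perp Mp_3$. The $(1,2)$ space of $F'$ is again $M_{12}$, and for $y\in M_{12}$ we have
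\[
J_{F'}(y)=\phi(p_1+x+y)-\phi(p_1+x)=J_F(y).
\]
So the two maps agree on five off-diagonal spaces of $F'$, and $J_{F'}=J_F$. By \eqref{E:star}, the difference $\phi-J_F$ takes equal values at corresponding members of $F$ and $F'$. The same holds for any other pair of indices in place of $(1,2)$.

Now choose projections $p_1,p_2,p_3$ with sum $1$ such that $p_1\sim p_2\precsim p_3$ and $p_3$ is a sum of three projections subequivalent to $p_1$. On a summand of type I$_n$, $3\leq n<\infty$, take the ranks $m,m,n-2m$ with $m=\lfloor n/3\rfloor$. On the rest of $M$ take three equivalent projections. This gives a frame $F$, and we put $J=J_F$. By (B) and the preceding paragraph, applied successively to conjugates of $F$, for every invertible $g$ we have
\begin{equation}\label{E:conj}
J_{gFg^{-1}}=J,\qquad (\phi-J)(gp_ig^{-1})=(\phi-J)(p_i).
\end{equation}
As $p_1$ and $p_2$ are similar, $(\phi-J)(p_1)$ belongs to $\RR_{11}\cap\RR_{22}=\{0\}$. So $J(p_1)=P_1$.

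Let $k\leq p_1$ be an idempotent and $k'=p_1-k$. For $x\in kMp_2$ and $y\in p_2Mk$ the idempotents $k$, $k+x$ and $k-y$ are orthogonal to $k'$. Hence $\phi(k')$ annihilates
\[
J(x)=\phi(k+x)-\phi(k)\quad\text{and}\quad J(y)=\phi(k)-\phi(k-y).
\]
Since $J(xy)=P_1(J(x)J(y)+J(y)J(x))$ and $k$ is a sum of such products $xy$, we get $\phi(k')J(k)=0$. Symmetrically, $\phi(k)J(k')=0$. Therefore,
\[
\phi(k)=\phi(k)J(p_1)=\phi(k)J(k)=P_1J(k)=J(k).
\]
By \eqref{E:conj} this argument applies to all the frames $gFg^{-1}$. So $\phi=J$ at every idempotent which is similar to one below $p_1$. By (A) and the choice of $F$, every idempotent is an orthogonal sum of five such idempotents. Thus $J$ extends $\phi$.
\end{proof}

To deduce Theorem \ref{T:iso} we have to recover the map $e\mapsto e^\perp$ from the order. Call two idempotents \emph{adjacent}, in symbols $e\asymp f$, if there is a central projection $z$ such that $ze,zf$ have the same range and $z^\perp e,z^\perp f$ have the same kernel. The idempotents with the same range as $e$ form the set $e+eMe^\perp$, which we call the \emph{row} of $e$. Those with the same kernel form its \emph{column} $e+e^\perp Me$. From now on, suprema and infima are taken in $SP(M)$. They need not exist.

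\begin{lemma}\label{L:adj}
Suppose that $M$ has no direct summand of type {\rm I}$_1$ or {\rm I}$_2$. For $e,f\in SP(M)$ we have $f\asymp e^\perp$ if and only if the following hold.
\begin{itemize}
\item[(i)] $k\vee h$ exists for all $k\leq e$ and $h\leq f$.
\item[(ii)] If $k,k'\leq e$ and $h,h'\leq f$, then $k'\leq k\vee h$ implies $k'\leq k$, and $h'\leq k\vee h$ implies $h'\leq h$.
\item[(iii)] Every idempotent above $e$ equals $e\vee h$ for some $h\leq f$.
\end{itemize}
\end{lemma}

\begin{proof}
If $k,h$ are idempotents with $kh=0$, then direct multiplication shows that
\begin{equation}\label{E:join}
k\vee h=k+h-hk=1-h^\perp k^\perp .
\end{equation}
Let $f\asymp e^\perp$. The conditions can be checked on central summands and do not change when the multiplication is reversed. So we may assume that $f$ and $e^\perp$ have the same range, that is, $ef=0$ and $fe^\perp=e^\perp$. Then \eqref{E:join} gives (i). For $d=k\vee h$ we have $ed=k$ and $df=h$. If $h'\leq f$ and $h'\leq d$, then $h'=dfh'=hh'$ and $h'=h'df=h'h$. The argument for $k'$ is the same, so (ii) holds. Finally, if $g\leq e^\perp$, then $h=gf$ is an idempotent below $f$ and $e\vee h=e+he^\perp=e+g$. This is (iii).

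Conversely, assume (i)--(iii). We claim that $fkf$ is central in $fMf$ for every $k\leq e$. After a similarity we may suppose that $f$ is a projection. If $a=fk^\perp f$ is not central in $fMf$, there is a projection $p\leq f$ with $b=(f-p)ap\neq 0$. Choose a nonzero spectral projection $q\leq p$ of $b^*b$ on which $b$ is bounded below, and $b'\in qM(f-p)$ with $b'bq=q$. Put $h=q-qaqb'$. Then $hq=q$, $qh=h$ and $haq=0$. Thus $h$ is an idempotent below $f$ with
\[
hah=0,\qquad ah\neq 0.
\]
Let $x=k^\perp h$ and $g=1-k\vee h$. Then $g$ is the greatest idempotent orthogonal to both $k$ and $h$, and $kx=hx=gx=0$. For each $m\in M$ the element $g+xmg$ is also an idempotent orthogonal to $k$ and $h$. So it lies below $g$, which gives $xmg=0$. Hence $z=c(x)$ annihilates $g$, and $zf\leq k\vee h$. By (ii) we have $zf=zh$. But then $ah=fx=zfx=zhx=0$. This contradiction proves the claim.

The idempotents below $e$ span a dense subspace of $eMe$. Hence $feMef\subset Z(M)f$ and, symmetrically, $efMfe\subset Z(M)e$. Suppose that $z_0=c(fe)c(ef)\neq 0$. Then $femef\neq 0$ for some $m$. After multiplying $m$ by a central element, we have $femef=z_1f$ with a nonzero central projection $z_1\leq z_0$. For any $n\in M$,
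\[
z_1fnf=(femef)n(femef)\in feMef\subset Z(M)f,
\]
so $z_1fMf$ is commutative. The same argument in $z_1M$ yields a nonzero central projection $z_2\leq z_1$ such that $z_2eMe$ is commutative.

By (iii) we have $e\vee f=1$. If $g\leq z_2e^\perp$, write $e+g=e\vee h$ with $h\leq f$. Then $z_2h=\zeta f$ for a central projection $\zeta\leq z_2$. Suprema are computed separately on central summands, so $g=\zeta e^\perp$. It follows that $z_2e^\perp Me^\perp$ is commutative as well. After a similarity, $z_2$ is therefore a sum of two abelian projections, contrary to the assumption on $M$.

So $c(fe)c(ef)=0$. With $z=c(fe)$ we have $zef=0$ and $z^\perp fe=0$. As $e\vee f=1$, formula \eqref{E:join} gives $zf^\perp e^\perp=0$ and $z^\perp e^\perp f^\perp=0$. Thus $f$ and $e^\perp$ have the same range on $z$ and the same kernel on $z^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
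The sufficiency is clear. Let $\Phi$ be an order isomorphism. Then so is $\Psi(e)=\Phi(e^\perp)^\perp$, and Lemma \ref{L:adj} gives
\begin{equation}\label{E:adj}
e\asymp f\quad\Longleftrightarrow\quad \Phi(e)\asymp\Psi(f).
\end{equation}
An idempotent is central exactly when it is adjacent only to itself. Hence $\Phi$ and $\Psi$ agree on the central projections of $M$ and map them onto those of $N$. For central $z$ we have $ze=z\wedge e$, so $\Phi(ze)=\Phi(z)\Phi(e)$ and $\Psi(ze)=\Phi(z)\Psi(e)$. We are therefore free to cut down to corresponding nonzero central summands of $M$ and $N$.

We show that $\Phi=\Psi$. Suppose that $u=\Phi(e)$ differs from $v=\Psi(e)$. By \eqref{E:adj}, $u\asymp v$. Cutting down, and reversing the multiplication of $N$ if necessary, we may assume that $v=u+x$ with $x\in uNu^\perp$ and $c(x)=1$. Then $u^\perp Nu\neq\{0\}$, so after cutting down again we have $y\in u^\perp Nu$ with $c(y)=1$. Note that $x$ and $y$ remain nonzero under all further cuts.

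For $t=1,2,3$ write $u+ty=\Psi(e_t)$. Then $e\asymp e_t$, and we may assume that each $e_t$ lies in the row or in the column of $e$. So $e_s\asymp e_t$ for some $s\neq t$. By \eqref{E:adj}, $w=\Phi(e_s)$ is adjacent to $v$, $u+sy$ and $u+ty$. We may assume that it shares its range or its kernel with each of them. The last two have different ranges and the same kernel as $u$, so $w$ has the kernel of $u$. The kernel of $v$ is different, so $w$ has the range of $v$, which is that of $u$. Hence $w=u$ and $e_s=e$. This gives $sy=x$, which is impossible.

Thus $\Phi(e^\perp)=\Phi(e)^\perp$. Two idempotents $e,f$ are orthogonal exactly when $e\leq f^\perp$, and then $e+f=e\vee f$. So $\Phi$ and $\Phi^{-1}$ are orthoadditive, and by Proposition \ref{P:ext} they extend to split Jordan homomorphisms $J$ and $K$. The Jordan homomorphisms $KJ$ and $JK$ fix all idempotents, hence all off-diagonal elements of a frame. By \eqref{E:gen} they are the identity maps. So $J$ is bijective, and the proof is complete.
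\end{proof}

We turn to Theorem \ref{T:loc}. The main difficulty is surjectivity. A pair of idempotents carries essentially one operator, and an automorphism of the poset controls this operator only up to similarity. A generator of $M$ is therefore not enough. We need the following stronger property.

\begin{proposition}\label{P:rigid}
Let $M$ have separable predual and no finite type {\rm I} direct summand. There is an element $x\in M$ such that every unital Jordan homomorphism $\psi:M\to M$ with $\psi(x)=x$ has the form $\psi(a)=SaS^{-1}$ with an invertible $S\in M$.
\end{proposition}

The next lemma adapts known automatic continuity results (Johnson \cite{Joh}, Feldman and Fell \cite{FF}, Takesaki \cite[Section V.5]{Tak}). We include a proof because our maps are assumed to be neither linear nor *-preserving.

\begin{lemma}\label{L:cont}
Let $M$ be as in Proposition \ref{P:rigid} and let $H$ be a separable Hilbert space. Every Jordan homomorphism $\psi:M\to B(H)$ is real-linear, bounded, and continuous from the $\sigma$-weak to the weak operator topology.
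\end{lemma}

\begin{proof}
Since $M$ is a matrix ring, $\psi$ is split. Composing the antimultiplicative part with the adjoint, we may assume that $\psi$ is a homomorphism. Repeated halving gives pairwise orthogonal full projections $r_1,r_2,\dots$ in $M$. Suppose that $\psi$ is unbounded on the unit ball of each $r_nMr_n$. Choose $a_n\in r_nMr_n$ with $\|a_n\|\leq 2^{-n}$ and $\|\psi(a_n)\|>n\|\psi(r_n)\|^2$. For $a=\sum a_n$ we have $\psi(a_n)=\psi(r_n)\psi(a)\psi(r_n)$, so $\|\psi(a)\|>n$ for all $n$, which is absurd. Thus $\psi$ is bounded on the unit ball of some $r_nMr_n$ and, by fullness, on that of $M$. Being additive, it is continuous and real-linear.

We may now assume that $M$ is of type II$_1$ or properly infinite. Let $d_1,d_2,\dots$ be pairwise orthogonal projections and $q_m=\sum_{n\geq m}d_n$. For $\sigma\in\{0,1\}^n$ choose $v_\sigma\in Md_n$ so that
\[
v_\sigma^*v_\tau+v_\tau^*v_\sigma=2\delta_{\sigma\tau}d_n\qquad(\sigma,\tau\in\{0,1\}^n)
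\]
and $v_\sigma^*v_\tau=0$ for words of different lengths. In type II$_1$ take anticommuting selfadjoint unitaries of $d_nMd_n$. In the properly infinite case take $v_\sigma=s_\sigma d_n$, where the $s_\sigma$ are isometries with orthogonal ranges. For an infinite $0$-$1$ sequence $t$ put $V_t=\sum_n v_{t|n}$. If $s\neq t$, then $(V_s-V_t)^*(V_s-V_t)=2q_m$ for some $m$.

Let $Q$ be a weak cluster point of the sequence $\psi(q_m)$ and let $\xi\in\ran Q$. Then $\psi(q_m)\xi=\xi$ for all $m$, whence
\[
\|\xi\|\leq\|\psi\|\,\|\psi(V_s)\xi-\psi(V_t)\xi\|\qquad(s\neq t).
\]
As $H$ is separable, $\xi=0$. So $\psi(q_m)\to 0$ weakly, and also $\psi(iq_m)=\psi(q_m)\psi(i1)\to 0$. Therefore the linear and the conjugate-linear part of each functional $a\mapsto\langle\psi(a)\xi,\eta\rangle$ are countably additive on projections. Since $M$ is $\sigma$-finite, they are $\sigma$-weakly continuous by \cite[Corollary III.3.11]{Tak}.
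\end{proof}

\begin{proof}[Proof of Proposition \ref{P:rigid}]
Let $M$ act on a separable Hilbert space. The idea is that a map fixing an idempotent of very large norm must almost fix the direction of that idempotent. We use this to control $\psi$ on smaller and smaller corners of $M$ with rapidly increasing precision.

By repeated halving choose projections $1=h_0\geq h_1\geq\cdots$ and partial isometries $v_k$ with
\[
v_k^*v_k=h_{k+1},\qquad v_kv_k^*=h_k-h_{k+1}.
\]
Each $h_k$ is full. We have $1-h_1\sim h_1\geq\sum_{j\geq 1}(h_j-h_{j+1})$, and $h_j-h_{j+1}$ is a sum of eight projections equivalent to $h_{j+4}$. So for $k\geq 4$ and $0\leq l\leq 5$ there are pairwise orthogonal projections $r_{k,l}\leq 1-h_1$ and partial isometries $s_{k,l}$ with
\[
s_{k,l}^*s_{k,l}=r_{k,l},\qquad s_{k,l}s_{k,l}^*=h_{k+1}.
\]
Let $y_k$ generate the von Neumann algebra $h_{k+1}Mh_{k+1}$.

Fix $k\geq 4$ for the moment, and write $h=h_{k+1}$, $v=v_k$, $h'=vv^*$, $r_l=r_{k,l}$, $s_l=s_{k,l}$. Put $c_0=h$ and $c_1=v$, and let $c_2,\dots,c_5$ be the elements
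\[
h+vy,\qquad y=h,\ ih,\ y_k,\ y_k^*,
\]
in this order. Set $w_l=w_{k,l}=c_ls_l$, so that $c_l=w_ls_l^*$. Let $A_k$ be the real algebra generated by $v^*$ and the four elements $vy$. It is a weakly dense complex *-subalgebra of $h_kMh_k$ containing $h_k$, $h$ and $v$.

We claim the following. \emph{For every finite set $E\subset A_k$ and $\epsilon>0$ there is $\delta>0$ such that if a unital Jordan homomorphism $\psi=\psi^++\psi^-$ of $M$ into itself with $\|\psi^\pm\|\leq k$ fixes the six idempotents $r_l+\delta^{-1}w_l$, then $\psi^-=0$ and}
\begin{equation}\label{E:est}
\|\psi(a)h_k-a\|\leq\epsilon\quad(a\in E),\qquad
\|h_k\psi(h_k)-\psi(h_k)\|\leq\epsilon .
\end{equation}

Write $a\approx b$ if $\|a-b\|\leq C\delta$ with $C$ independent of $\delta$ and $\psi$. The map $\psi$ is real-linear by Lemma \ref{L:cont}, so $\psi(w_l)-w_l=\delta(r_l-\psi(r_l))$. Thus $\psi(w_l)\approx w_l$ and $\psi^-(w_l)\approx\psi^-(1)w_l$. From $c_2=c_0+c_1$ we get
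\[
\psi^-(w_2)=\psi^-(s_0^*s_2)\psi^-(w_0)+\psi^-(s_1^*s_2)\psi^-(w_1).
\]
Multiply by $r_2$ on the right. Since $w_2r_2=w_2$ and $w_0r_2=w_1r_2=0$, we obtain $\psi^-(w_2)\approx 0$. As $h=hw_2s_2^*$, the idempotent $\psi^-(h)$ is $\approx 0$, so it vanishes for small $\delta$. Because $h$ is full, $\psi^-=0$.

Now $\psi$ is multiplicative. If $b$ is a fixed element with $bc_l=0$, then
\begin{equation}\label{E:kill}
\psi(b)c_l\approx\psi(bw_l)s_l^*=0,\qquad
b\psi(c_l)\approx bw_l\psi(s_l^*)=0.
\end{equation}
The second relation, with $b=1-h_k$ and $l=0,1$, gives $h_k\psi(h_k)\approx\psi(h_k)$. The first one gives $\psi(h)h\approx h$, $\psi(h')h\approx 0$, $\psi(h)v\approx 0$ and $\psi(h')v\approx v$, so
\[
\psi(h)h_k\approx h,\qquad \psi(h')h_k\approx h'.
\]
Let $c=h+vy$ be one of $c_2,\dots,c_5$. Then $h_kc=c$, $hc=h$ and $(h'-vy)c=0$. Using \eqref{E:kill} once more, we compute
\[
\psi(vy)h_k\approx\psi(vy)h\approx\psi(vy)\psi(h)c=\psi(vy)c\approx\psi(h')c\approx vy .
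\]
In particular $\psi(v)h_k\approx v$, and consequently
\[
\psi(v^*)h_k\approx\psi(v^*)vv^*\approx\psi(v^*)\psi(v)h_kv^*\approx v^*.
\]
So the real-linear map $\Delta_k(a)=\psi(a)h_k-a$ is $\approx 0$ at the generators of $A_k$. Since $\Delta_k(ab)=\psi(a)\Delta_k(b)+\Delta_k(a)b$ on $A_k$, it is $\approx 0$ at each fixed element of $A_k$. This proves the claim.

We now construct $x$. Define $u_\emptyset=1$ and, for $\sigma\in\{0,1\}^k$, $u_{\sigma 0}=u_\sigma h_{k+1}$ and $u_{\sigma 1}=u_\sigma v_k$. For words of length $k$ we have
\[
u_\sigma^*u_\tau=\delta_{\sigma\tau}h_k,\qquad\sum_\sigma u_\sigma u_\sigma^*=1.
\]
Let $(b_n)$ be strongly dense in the unit ball of $M$. By Kaplansky's density theorem there are contractions $b_{n,k}\in\sum_{\sigma,\tau}u_\sigma A_ku_\tau^*$ such that $b_{n,k}\to b_n$ strongly as $k\to\infty$. Let $E_k$ consist of $h_k$, $h_{k+1}$, $v_k$ and all $u_\sigma^*b_{n,k}u_\tau$ with $n\leq k$ and $\sigma,\tau\in\{0,1\}^k$. Let $\delta_k$ be given by the claim for $E_k$ and $\epsilon=8^{-k}$.

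The idempotents $r_{k,l}+\delta_k^{-1}w_{k,l}$ are pairwise orthogonal, because $w_{k,l}\in h_1Mr_{k,l}$. Enumerate them as $e_1,e_2,\dots$, choose $\lambda_1>\lambda_2>\dots>0$ with $\sum\lambda_n\|e_n\|<\infty$, and put
\[
x=\sum_n\lambda_ne_n .
\]

Let $\psi$ be a unital Jordan homomorphism fixing $x$. By Lemma \ref{L:cont}, the maps $\psi$ and $\psi^\pm$ are real-linear and bounded, say by $K\geq 4$. Since $(x/\lambda_1)^m\to e_1$ in norm, $\psi$ fixes $e_1$. Repeating this with $x-\lambda_1e_1$, and so on, we see that it fixes every $e_n$. So $\psi$ is multiplicative, and \eqref{E:est} holds for $E_k$ and $8^{-k}$ whenever $k\geq K$. For such $k$ put
\[
S_k=\sum_\sigma\psi(u_\sigma)u_\sigma^*,\qquad T_k=\sum_\sigma u_\sigma\psi(u_\sigma^*),
\]
the sums running over words of length $k$. Then
\begin{align*}
S_{k+1}-S_k&=\sum_\sigma\psi(u_\sigma)\bigl(\Delta_k(h_{k+1})h_{k+1}+\Delta_k(v_k)v_k^*\bigr)u_\sigma^*,\\
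T_kS_k-1&=\sum_\sigma u_\sigma\Delta_k(h_k)u_\sigma^*,\\
S_kT_k-1&=\sum_\sigma\psi(u_\sigma)\bigl(h_k\psi(h_k)-\psi(h_k)\bigr)\psi(u_\sigma^*),\\
\psi(b)S_k-S_kb&=\sum_{\sigma,\tau}\psi(u_\sigma)\Delta_k(u_\sigma^*bu_\tau)u_\tau^*\qquad(b\in M).
\end{align*}
The first identity gives $\|S_{k+1}-S_k\|\leq 2K4^{-k}$. So $S_k$ converges to some $S\in M$, with $\|S-S_k\|\leq 3K4^{-k}$. Since $\|T_k\|\leq 2^kK$, the next two identities show that $T_kS\to 1$ and $ST_k\to 1$ in norm. Hence $S$ is invertible. The last identity gives
\[
\|\psi(b_{n,k})S_k-S_kb_{n,k}\|\leq K2^{-k}\qquad(n\leq k).
\]
Letting $k\to\infty$ and using Lemma \ref{L:cont}, we obtain $\psi(b_n)S=Sb_n$. By density and the same lemma, $\psi(b)S=Sb$ for all $b\in M$.
\end{proof}

We can now prove Theorem \ref{T:loc}. Proposition \ref{P:ext} does not apply directly, since orthoadditivity involves three idempotents and a 2-local map is controlled at only two. Instead we view two idempotents as four points of a projective line and use the method of von Staudt and Hua. For this method over general rings see \cite{BH, Hav}.

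\begin{proof}[Proof of Theorem \ref{T:loc}]
Write $M=M_2(M_0)$, acting on $H_0\oplus H_0$, and let $p=\diag(1,0)$. The algebra $M_0$ satisfies the same assumptions as $M$, and we identify the two centres. Let $\phi$ be a 2-local automorphism of $SP(M)$. By Theorem \ref{T:iso} it agrees at any two points with a Jordan automorphism of $M$. So it preserves order and adjacency in both directions, and $\phi(e^\perp)=\phi(e)^\perp$. We may compose $\phi$ with Jordan automorphisms whenever convenient.

Call an idempotent $e$ \emph{balanced} if it is similar to $e^\perp$. Jordan automorphisms, and hence $\phi$, preserve this property. The balanced idempotents are exactly those similar to $p$. Indeed, a projection $q$ with $q\sim q^\perp$ has centre-valued trace $1/2$ on the finite part of $M$ and is equivalent to the unit on the properly infinite part. The row and the column of a balanced idempotent consist of balanced idempotents. By (B), any two balanced idempotents are joined by a finite chain whose consecutive members lie in a common row or column.

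We first arrange that, for balanced idempotents, $\phi$ maps rows into rows and columns into columns. Let $e$ be balanced and $P=\phi(e)$. Choose $v\in eMe^\perp$ and $v'\in e^\perp Me$ with $vv'=e$ and $v'v=e^\perp$. The difference $\phi(e+v)-P$ is the image of $v$ under a Jordan automorphism, so its central support is $1$. Hence there is a unique central projection $z_e$ such that $\phi(e+v)$ and $P$ have the same range on $z_e$ and the same kernel on $z_e^\perp$.

If $a\in PMP^\perp$ and $b\in P^\perp MP$, then $P+a\asymp P+b$ forces $c(a)c(b)=0$. The image of any member of the row of $e$ is adjacent to both $P$ and $\phi(e+v)$. It follows that all these images have the same range on $z_e$ and the same kernel on $z_e^\perp$. In particular, $z_e$ depends only on the row. Likewise there is a central projection $z'_e$, depending only on the column of $e$, such that the images of the members of this column have the same kernel on $z'_e$ and the same range on its complement.

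If $z_e\neq z'_e$, then on some nonzero central summand $\phi(e+v)$ and $\phi(e+v')$ lie in a common row or column, so their difference has square zero there. But this difference has square $-1$, since $(v-v')^2=-1$. Hence $z_e=z'_e$, and by the chain property this projection does not depend on $e$. Composing $\phi$ with the Jordan automorphism $a\mapsto z_ea+z_e^\perp a^*$ achieves our aim.

Let $\GG$ be the set of ranges of balanced idempotents. We can now define $\alpha:\GG\to\GG$ by $\alpha(\ran e)=\ran\phi(e)$. If $U,V\in\GG$ are complementary subspaces, the idempotent $e_{U,V}$ with range $U$ and kernel $V$ belongs to $M$ and is balanced. Since $\phi$ preserves $e\mapsto e^\perp$, we have
\[
\phi(e_{U,V})=e_{\alpha U,\alpha V}.
\]
Call $(U,V;U',V')$ \emph{harmonic} if both pairs are complementary and the involution $2e_{U,V}-1$ maps $U'$ onto $V'$. This means that $2e_{U,V}-1$ and $2e_{U',V'}-1$ anticommute. By the 2-local property, $\alpha$ preserves harmonic quadruples.

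Put $G(\infty)=\ran p$ and $G(a)=\{(a\xi,\xi):\xi\in H_0\}$ for $a\in M_0$. The $G(a)$ are precisely the complements of $G(\infty)$ in $\GG$, and $G(a),G(b)$ are complementary if and only if $a-b$ is invertible. Composing with a similarity, we may assume that $\phi(p)=p$. Then $\alpha G(a)=G(\rho(a))$ for a map $\rho:M_0\to M_0$ which fixes $0$ and preserves invertibility. After a further diagonal similarity, $\rho(1)=1$.

The involution belonging to the pair $G(\infty),G(m)$ maps $G(a)$ onto $G(2m-a)$. Therefore,
\begin{equation}\label{E:mid}
\rho(a)+\rho(b)=2\rho\bigl((a+b)/2\bigr)
\end{equation}
whenever $a-b$ is invertible. For arbitrary $a,b$, put $m=(a+b)/2$ and take a large real $\lambda$. Then
\begin{align*}
2\rho(a)+2\rho(b)&=\rho(a+\lambda)+\rho(b+3\lambda)+\rho(a-\lambda)+\rho(b-3\lambda)\\
&=2\rho(m+2\lambda)+2\rho(m-2\lambda)=4\rho(m).
\end{align*}
So \eqref{E:mid} always holds, and $\rho$ is additive.

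The involution belonging to $G(1),G(-1)$ interchanges the two coordinates. Hence $\rho(a^{-1})=\rho(a)^{-1}$ whenever $a$ and $a-a^{-1}$ are invertible. Replacing $a$ by a large integer multiple, we get this for every invertible $a$. The identity
\[
a^2+a=\bigl(a^{-1}-(a+1)^{-1}\bigr)^{-1}
\]
now gives $\rho(a^2)=\rho(a)^2$ when $a$ and $a+1$ are invertible. Adding a large integer to $a$ removes this restriction. Thus $\rho$ is a unital Jordan homomorphism of $M_0$.

We show that $\rho$ is bijective. Let $x\in M_0$ be the element given by Proposition \ref{P:rigid}. The idempotent with range $G(x)$ and kernel $G(x-1)$ is
\[
e=\begin{pmatrix}x&x(1-x)\\ 1&1-x\end{pmatrix},
\]
and $\phi(e)$ is the same matrix with $\rho(x)$ in place of $x$. Take a Jordan automorphism $\theta$ of $M$ with $\theta(p)=p$ and $\theta(e)=\phi(e)$. It restricts to a Jordan automorphism $\theta_0$ of $pMp=M_0$. From $\theta(pep)=p\phi(e)p$ we get $\theta_0(x)=\rho(x)$. By Proposition \ref{P:rigid}, $\theta_0^{-1}\rho$ is a similarity, so $\rho$ is bijective.

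Hence there is a central projection $z$ such that $z\rho$ is multiplicative and $z^\perp\rho$ is antimultiplicative. The formula
\[
\Theta\begin{pmatrix}a&b\\ c&d\end{pmatrix}
=z\begin{pmatrix}\rho(a)&\rho(b)\\ \rho(c)&\rho(d)\end{pmatrix}
+z^\perp\begin{pmatrix}\rho(d)&-\rho(b)\\ -\rho(c)&\rho(a)\end{pmatrix}
\]
defines a Jordan automorphism of $M$, the first term being multiplicative and the second antimultiplicative. Put $\phi'(e)=z\Theta(e)+z^\perp\Theta(e^\perp)$ for balanced $e$. This map preserves balanced idempotents, their rows and columns, and the operation $e\mapsto e^\perp$. So it induces a map $\alpha':\GG\to\GG$. Since $2\phi'(e)-1=(z-z^\perp)\Theta(2e-1)$, the map $\alpha'$ preserves harmonic quadruples. Moreover,
\[
\phi'\begin{pmatrix}1&-a\\0&0\end{pmatrix}=\begin{pmatrix}1&-\rho(a)\\0&0\end{pmatrix},
\]
so $\alpha'=\alpha$ at $G(\infty)$ and at all its complements.

Suppose that $\alpha'=\alpha$ at some $W\in\GG$ and at all its complements, and let $U$ be one of these. Choose an invertible $g\in M$ with $gG(\infty)=U$ and $gG(0)=W$. Any complement of $U$ has the form $gG(a)$. For large $\lambda$ the quadruple
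\[
\bigl(U,\,gG(a);\,gG(a+\lambda),\,gG(a-\lambda)\bigr)
\]
is harmonic, and its first, third and fourth members are complements of $W$. By the midpoint description above, the second member of a harmonic quadruple is determined by the other three. So $\alpha'=\alpha$ at $U$ and at all its complements. The chain property now yields $\alpha'=\alpha$ on $\GG$.

Replacing $\phi$ by $\Theta^{-1}\phi$ and $z$ by $\Theta^{-1}(z)$, we arrive at
\[
\phi(e)=ze+z^\perp e^\perp\qquad\text{for all balanced }e.
\]
We claim that $z=1$. Take a projection $k\in M_0$ with $c(k)=c(1-k)=1$ and let $e=\diag(k,0)$. For every balanced $g\geq e$ we have $\phi(e)\leq\phi(g)$, so $z^\perp g\phi(e)=0$. Apply this to $g=p+m$ with $m\in(p-e)Mp^\perp$. We obtain $z^\perp p\phi(e)=0$ and $(p-e)Mz^\perp p^\perp\phi(e)=\{0\}$. Since $c(p-e)=1$, it follows that $z^\perp\phi(e)=0$. But $c(\phi(e))=1$ by the local property, so $z=1$.

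Thus $\phi$ fixes every balanced idempotent. Let $L$ be the set of products of two commuting balanced idempotents. It is invariant under Jordan automorphisms, hence under $\phi$. Each member of $L$ is the infimum of the balanced idempotents above it. As $e$ and $\phi(e)$ have the same balanced upper bounds, $\phi$ is the identity on $L$.

By (A), an arbitrary idempotent $e$ is similar to a projection
\[
\diag(k,k')=p\,\diag(k,1-k)+p^\perp\diag(1-k',k').
\]
So $e$ is an orthogonal sum of two members of $L$, which gives $e\leq\phi(e)$. The same inequality for $e^\perp$ shows that $\phi(e)=e$. The original map is therefore the restriction of a Jordan automorphism, and the proof is complete.
\end{proof}

Our two propositions also answer Larson's question for the algebras themselves. The case $M=B(H)$ of the following result is the theorem of Bre\v sar and \v Semrl \cite{BrSe}. For local automorphisms of $C^*$-algebras, treated by different methods, compare \cite{TX}.

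\begin{corollary}
Let $M$ be a von Neumann algebra with separable predual and without finite type {\rm I} direct summand. Every linear local automorphism of the complex algebra $M$ is an automorphism.
\end{corollary}

\begin{proof}
Such a map $\phi$ is unital and sends idempotents to idempotents. Being linear, it is orthoadditive on $SP(M)$. By Proposition \ref{P:ext} it agrees there with a Jordan homomorphism $J$. Then $J=\phi$ on the off-diagonal spaces of a frame, and \eqref{E:gen} shows that $J$ is complex-linear. A von Neumann algebra without finite type I summand is the linear span of its projections \cite{GP}, so $\phi=J$. Let $x$ be as in Proposition \ref{P:rigid} and choose an automorphism $\theta$ with $\phi(x)=\theta(x)$. Then $\theta^{-1}\phi$ is a similarity, so $\phi$ is an automorphism.
\end{proof}

Proposition \ref{P:rigid} depends on idempotents of arbitrarily large norm. Our argument therefore does not decide whether Moln\'ar's companion result on the orthomodular poset of projections of $B(H)$ extends to all the algebras in Theorem \ref{T:loc}.

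\begin{thebibliography}{99}

\bibitem{AKK}
Sh. Ayupov, K. Kudaybergenov and T. Kalandarov,
\emph{2-local automorphisms on $AW^*$-algebras},
in Positivity and Noncommutative Analysis, Birkh\"auser, 2019, 1--13.

\bibitem{BH}
A. Blunck and H. Havlicek,
\emph{Jordan homomorphisms and harmonic mappings},
Monatsh. Math. \textbf{139} (2003), 111--127.

\bibitem{BrSe}
M. Bre\v sar and P. \v Semrl,
\emph{On local automorphisms and mappings that preserve idempotents},
Studia Math. \textbf{113} (1995), 101--108.

\bibitem{Che}
G. Chevalier,
\emph{Automorphisms of an orthomodular poset of projections},
arXiv:math/0211461.

\bibitem{Dye}
H.A. Dye,
\emph{On the geometry of projections in certain operator algebras},
Ann. Math. \textbf{61} (1955), 73--89.

\bibitem{FF}
J. Feldman and J.M.G. Fell,
\emph{Separable representations of rings of operators},
Ann. Math. \textbf{65} (1957), 241--249.

\bibitem{GS}
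T. Giordano and A. Sierakowski,
\emph{On the geometry of idempotents in von Neumann algebras},
arXiv:1712.09386.

\bibitem{GP}
S. Goldstein and A. Paszkiewicz,
\emph{Linear combinations of projections in von Neumann algebras},
Proc. Amer. Math. Soc. \textbf{116} (1992), 175--183.

\bibitem{Hav}
H. Havlicek,
\emph{Von Staudt's theorem revisited},
Aequationes Math. \textbf{89} (2015), 459--472.

\bibitem{JR}
N. Jacobson and C. Rickart,
\emph{Jordan homomorphisms of rings},
Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

\bibitem{Joh}
B.E. Johnson,
\emph{Continuity of homomorphisms of algebras of operators},
J. London Math. Soc. \textbf{42} (1967), 537--541.

\bibitem{Kap}
I. Kaplansky,
\emph{Ring isomorphisms of Banach algebras},
Canad. J. Math. \textbf{6} (1954), 374--381.

\bibitem{Lar}
D.R. Larson,
\emph{Reflexivity, algebraic reflexivity and linear interpolation},
Amer. J. Math. \textbf{110} (1988), 283--299.

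\bibitem{Mat}
M.S. Matve\u{\i}chuk,
\emph{The structure of measures on the logic of skew projectors. II},
Soviet Math. (Iz. VUZ) \textbf{33} (1989), no. 9, 39--45.

\bibitem{Mol}
L. Moln\'ar,
\emph{Local automorphisms of some quantum mechanical structures},
Lett. Math. Phys. \textbf{58} (2001), 91--100.

\bibitem{Mori}
M. Mori,
\emph{Lattice isomorphisms between projection lattices of von Neumann algebras},
Forum Math. Sigma \textbf{8} (2020), e49.

\bibitem{Oka}
T. Okayasu,
\emph{A structure theorem of automorphisms of von Neumann algebras},
T\^ohoku Math. J. \textbf{20} (1968), 199--206.

\bibitem{OAI}
OpenAI,
\emph{Relative generation and the generator problem for finite factors},
preprint, September 2026, github.com/openai/math.

\bibitem{Ovc}
P.G. Ovchinnikov,
\emph{Automorphisms of the poset of skew projections},
J. Funct. Anal. \textbf{115} (1993), 184--189.

\bibitem{Sem}
P. \v Semrl,
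\emph{Local automorphisms and derivations on $B(H)$},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2677--2680.

\bibitem{Sem2}
P. \v Semrl,
\emph{Maps on idempotents},
Studia Math. \textbf{169} (2005), 21--44.

\bibitem{Tak}
M. Takesaki,
\emph{Theory of Operator Algebras I},
Springer, 1979.

\bibitem{TX}
Y. Tian and J. Xu,
\emph{Local and 2-local rigidity on $C^*$-algebras},
arXiv:2612.09527.

\bibitem{Wil}
P. Willig,
\emph{Generators and direct integral decompositions of $W^*$-algebras},
T\^ohoku Math. J. \textbf{26} (1974), 35--37.

\bibitem{Wog}
W. Wogen,
\emph{On generators for von Neumann algebras},
Bull. Amer. Math. Soc. \textbf{75} (1969), 95--99.

\end{thebibliography}

\end{document}
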